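\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\til}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Veering edges and subsurface distances over a fibered face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minsky and Taylor bounded the subsurface projection distances of all fibers
in a fully-punctured fibered face by the size of its veering triangulation.
They also showed that a subsurface of large distance in one fiber appears in
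every other fiber of small enough complexity. We give a short proof of both
theorems, with smaller additive constants. The proof counts edges of the
triangulation, and takes place mostly on the circle at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a fibered face of the Thurston norm ball of an oriented
hyperbolic 3-manifold $M$. Each fiber $F$ in the cone $\R_+\FF$ carries the
invariant foliations $\lambda^\pm$ of its monodromy, and so each subsurface
$W\subset F$ has a projection distance $d_W(\lambda^-,\lambda^+)$, measured
in its arc and curve complex $\A(W)$. Subsurfaces are always taken to be
connected, essential, and not isotopic to the whole fiber.

The face is \emph{fully-punctured} if the foliations are singular only at the
punctures. It then determines an ideal triangulation $\tau$ of $M$, Agol's
veering triangulation \cite{Ago11,Gue16}, whose number of tetrahedra we denote
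by $|\tau|$. Minsky and Taylor \cite{MT17} discovered that $\tau$ controls the
distances $d_W$ in all fibers of the face at once. Our purpose is to give a
short proof of their two main theorems. Set
\[
(\alpha,\beta)=
\begin{cases}
(3|\chi(W)|,\,5) & \text{if $W$ is not an annulus,}\\
(1,\,9) & \text{if $W$ is an annulus.}
\end{cases}
\]

\begin{theorem}[Projection bound]\label{th:bound}
If $\FF$ is fully-punctured, then every subsurface $W$ of every fiber in
$\R_+\FF$ satisfies
\[
\alpha\cdot\bigl(d_W(\lambda^-,\lambda^+)-\beta\bigr)\le|\tau|.
\]
\end{theorem}

\begin{theorem}[Dichotomy]\label{th:dichotomy}
Let $\FF$ be fully-punctured, let $F$ and $S$ be fibers in $\R_+\FF$, and let
$W$ be a subsurface of $F$. If
\[
d_W(\lambda^-,\lambda^+)-\beta>3|\chi(S)|,
\]
then $W$ is isotopic along the flow to a subsurface of $S$.
\end{theorem}

These imply Theorems 1.1 and 1.2 of \cite{MT17}, where $\beta$ is $8$ or $10$
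and the first inequality is strict. As in that paper, the isotopy is seen in a
cover. That is, $\pi_1(W)<\pi_1(S)$, the suspension flow identifies the covers
of $F$ and $S$ associated to $\pi_1(W)$, and in this surface $W$ is isotopic
to the lift of an embedded subsurface of $S$.

\subsection*{Deep edges}
The edges of $\tau$ lift to arcs in the universal cover of $F$. Let $\kappa=4$
if $W$ is an annulus and $\kappa=2$ otherwise, so that $\beta=2\kappa+1$. Call
a lifted edge \emph{deep} for $W$ if it projects to a vertex of $\A(W)$ at
distance more than $\kappa$ from both $\lambda^+$ and $\lambda^-$. Both
theorems rest on the following fact.

\begin{theorem}[Translates of deep edges]\label{th:deep}
If $g\in\pi_1(M)$ and the edges $e$ and $ge$ are both deep for $W$, then
$g\in\pi_1(W)$.
\end{theorem}

Thus deep edges that lie at different distances from $\lambda^-$ give
different edges of $\tau$. At least $d_W(\lambda^-,\lambda^+)-\beta$ such
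distances occur. We show that each accounts for at least $\alpha$ edges of
$\tau$, and that a fiber whose group does not contain $\pi_1(W)$ must use an
edge from each.

\subsection*{Related work}
The proof in \cite{MT17} first finds a representative of $W$ bounded by
veering edges. This requires a compactification of the flat universal cover,
flat convex hulls, and two further hull constructions. Extension and
connectivity results for sections of $\tau$ are then used to thicken the
representative to a simplicial ``pocket'' that embeds in $M$. The dichotomy
uses subgroup separability as well. Later work, including the extension to
faces that are not fully-punctured \cite{MT22} and the fixed point estimates
of \cite{AFT25}, builds on these constructions. We use none of them, and
accordingly we do not recover the structure theory of pockets.

The plan of counting simplices in the middle range of $\A(W)$, and of showing
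that a second fiber meets every level, is Minsky and Taylor's. Our
Theorem~\ref{th:deep} replaces their embedding theorem for pockets, and
Lemma~\ref{lem:rectangle} has a role like that of \cite[Lemma 6.3]{MT17}. The
core graphs we use are those of Stallings \cite{Sta83}; compare the induced
train tracks of Masur--Mosher--Schleimer \cite{MMS12}. Following a leaf until
it leaves one of two subsurfaces is in the spirit of Leininger's proof of the
Behrstock inequality, recorded in \cite{Man10}.

\subsection*{Summary of the paper}
Section~\ref{sec:background} recalls the veering triangulation and describes
projections in terms of the circle at infinity. In Section~\ref{sec:deep} we
use the rectangle spanned by an edge to prove Theorem~\ref{th:deep}.
Section~\ref{sec:levels} carries out the count and proves
Theorems~\ref{th:bound} and~\ref{th:dichotomy}.

\section{Background}\label{sec:background}

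Fix a fiber $F$ of a fully-punctured face, with monodromy $f$. The measured
foliations give $F$ a flat metric in which $\lambda^+$ is vertical and
$\lambda^-$ is horizontal. Replacing $f$ by its inverse if necessary, we
assume that it shrinks widths and stretches heights. The group $\pi_1(M)$ acts
on the universal cover $\til F$ as the group of all lifts of powers of $f$.

\subsection{Veering triangulations}
A \emph{leaf} is a leaf of either foliation in $\til F$; we include the leaves
that issue from punctures. An \emph{edge} is a segment $e$ in the metric
completion of $\til F$ that joins two punctures and is the diagonal of an
embedded rectangle $R_e$, with horizontal and vertical sides, containing no
other puncture. The group $\pi_1(M)$ permutes the edges, the vertical leaves
and the horizontal leaves. We use the following description of $\tau$.

\begin{theorem}[{\cite[Section 4]{Ago11}, \cite[Section 2]{Gue16}}]
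\label{th:layers}
There is a sequence $(T_i)_{i\in\Z}$ of ideal triangulations of $F$ with the
following properties.
\begin{enumerate}
\item The arcs of the $T_i$ lift to edges, and every edge arises in this way.
\item $T_{i+1}$ is obtained from $T_i$ by exchanging the diagonal of a
quadrilateral made of two distinct triangles, and $T_{i+|\tau|}=f(T_i)$.
\item Layering one tetrahedron for each exchange gives an ideal triangulation
of $F\times\R$, whose quotient is the triangulation $\tau$ of $M$.
\end{enumerate}
\end{theorem}

We call the $T_i$ the \emph{layers} of $F$, and usually regard them as
triangulations of $\til F$. The $\pi_1(M)$-orbits of edges are the edges of
$\tau$, and there are $|\tau|$ of them, since each exchange creates one.

\subsection{Fibered faces}
By a theorem of Fried \cite{Fri82} (see also \cite{McM00}), all fibers in
$\R_+\FF$ are cross sections of one flow, and their foliations $\lambda^\pm$
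are cut out by its two invariant foliations. Flowing therefore identifies the
universal cover of any such fiber $S$ with $\til F$, respecting the foliations
and the action of $\pi_1(M)$. Rectangles depend only on the unmeasured
foliations, so $S$ and $F$ have the same edges (up to isotopy within their
rectangles) and the same tetrahedra. This is the reason that $\tau$ depends
only on the face; see \cite[Proposition 2.7]{MT17} or \cite[Section 4]{LMT23}.

In particular Theorem~\ref{th:layers} applies to $S$. A layer of $S$ is a
$\pi_1(S)$-invariant triangulation of $\til F$ by edges, and it determines a
simplicial map of $S$ to the 2-skeleton of $\tau$ that is properly homotopic
to the inclusion.

\subsection{Projections and the circle at infinity}
Choose a complete hyperbolic metric of finite area on $F$, and so identify
$\til F$ with $\HH^2$. The action of $\pi_1(M)$ extends to $\partial\HH^2$. We
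refer to leaves and edges collectively as \emph{chords}. By the usual
straightening of foliations to laminations \cite{Lev83} (see also
\cite[Section 3]{Gue16}), every chord has two distinct endpoints in
$\partial\HH^2$, with punctures corresponding to parabolic fixed points.
Moreover two distinct chords meet in $\til F$ exactly when their endpoints
link. In this case we say that they \emph{cross}.

Now fix a subsurface $W\subset F$. Let $H=\pi_1(W)<\pi_1(F)$, let
$L\subset\partial\HH^2$ be the limit set of $H$, and let $F_W=\HH^2/H$. The
set $L$ is a pair of points if $W$ is an annulus and a Cantor set otherwise.
The components of its complement are \emph{gaps}. Since $\lambda^\pm$ are
minimal and filling, an endpoint of a chord either lies in a gap or is fixed
by a parabolic element of $H$.

A chord is \emph{essential} if it \emph{separates} $L$, meaning that $L$ meets
both of the open arcs bounded by its endpoints. The essential chords are those
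that project to essential arcs of $F_W$, and so to vertices of $\A(W)$. As
usual, when $W$ is an annulus these are arcs in the closed annulus
compactifying $F_W$, up to homotopy fixing endpoints \cite[Section 2.4]{MM00}.
The projection of $\lambda^\pm$ is the set of vertices given by its essential
leaves, and $d_W$ denotes the \emph{minimal} distance between two sets of
vertices. (The projections in \cite{MT17} also include generalized leaves.
This can only decrease $d_W$, so our bounds apply to that definition too.)

Arcs with disjoint interiors are at distance at most $1$. Hence for essential
chords $a$ and $b$,
\begin{equation}\label{eq:disjoint}
d_W(a,b)\ge2\quad\Longrightarrow\quad
\text{some $H$-translate of $a$ crosses $b$.}
\end{equation}
In particular, any two essential edges of an $H$-invariant layer are at
distance at most $1$. When $W$ is an annulus we also have
\cite[Section 2.4]{MM00}
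\begin{equation}\label{eq:annulus}
d_W(a,b)\le 1+\#\{h\in H: ha\text{ crosses }b\}.
\end{equation}

\section{Rectangles, cores and deep edges}\label{sec:deep}

\subsection{Leaves through a rectangle}
Call a closed arc $J\subset\partial\HH^2$ \emph{peripheral} if its interior is
disjoint from $L$ and, when $H=\langle h\rangle$ is cyclic, also from $hJ$.
Such arcs arise in two ways:
\begin{enumerate}
\item[(P1)] The endpoints of an inessential leaf bound a peripheral arc.
\item[(P2)] If $k\in\pi_1(F)\smallsetminus H$, then $kL$ is contained in a
peripheral arc.
\end{enumerate}
When $W$ is not an annulus, (P1) is the definition, and (P2) holds because
distinct lifts of $W$ are disjoint. When $W$ is an annulus, note in addition
that a leaf, or a lift of the core curve, does not cross its own
$h$-translate, and that $h$ acts on each gap as a translation.

The next lemma is the only place in this section where annuli need their own
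argument.

\begin{lemma}\label{lem:cross}
Let $\lambda$ be one of $\lambda^\pm$, and let $e$ be an essential edge with
$d_W(e,\lambda)\ge\kappa$. Then some leaf of $\lambda$ crosses $e$ and has no
endpoint in any peripheral arc that contains an endpoint of $e$.
\end{lemma}

\begin{proof}
Suppose that $W$ is not an annulus. Give $F_W$ a hyperbolic metric in which
all ends are cusps. The circle at infinity of this metric is obtained from
$\partial\HH^2$ by collapsing the closure of each gap to a point. Since
$d_W(e,\lambda)\ge2$, the geodesic representative of $e$ crosses that of some
leaf of $\lambda$. So the endpoints of some leaf link those of $e$ even after
collapsing. This leaf is as required, since peripheral arcs collapse to
points.

Suppose that $H=\langle h\rangle$. By \eqref{eq:annulus}, an essential leaf of
$\lambda$ crosses at least three of the edges $h^ne$. These edges are linearly
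ordered by separation, so some leaf crosses $h^{-1}e$, $e$ and $he$. If $p$ is
an endpoint of $e$, this leaf has no endpoint in the interval $[h^{-1}p,hp]$
of the gap containing $p$. Every peripheral arc containing $p$ lies in that
interval.
\end{proof}

The property of edges that drives the proof is this: a horizontal leaf that
crosses $e$ runs across $R_e$, and so crosses every vertical leaf that meets
$R_e$.

\begin{lemma}[Rectangle lemma]\label{lem:rectangle}
If $e$ is an essential edge with $d_W(e,\lambda^-)\ge\kappa$, then every
vertical leaf that meets $R_e$ is essential.
\end{lemma}

\begin{proof}
Let $u$ be the horizontal leaf given by Lemma~\ref{lem:cross}, and let $v$ be
a vertical leaf meeting $R_e$. Either $v$ crosses $e$, or it contains a side
of $R_e$ and shares an endpoint with $e$. In both cases, each closed arc
bounded by the endpoints of $v$ contains an endpoint of $e$. If $v$ were
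inessential, one of these arcs would be peripheral by (P1), and so would
contain no endpoint of $u$. But $u$ crosses $v$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $k\in\pi_1(F)$. If $e$ and $ke$ are essential edges with
$d_W(e,\lambda^+)\ge\kappa$ and $d_W(ke,\lambda^-)\ge\kappa$, then $k\in H$.
\end{lemma}

\begin{proof}
Otherwise $k^{-1}L$ lies in a peripheral arc $J$, by (P2). Since $e$ separates
$k^{-1}L$, the arc $J$ contains an endpoint of $e$. By Lemma~\ref{lem:cross},
some vertical leaf $v$ crosses $e$ and has no endpoint in $J$. Then $v$ does
not separate $k^{-1}L$. So $kv$ is an inessential vertical leaf crossing $ke$,
contrary to Lemma~\ref{lem:rectangle}.
\end{proof}

\subsection{The core of a layer}
Let $S$ be a fiber in $\R_+\FF$ with $H<\pi_1(S)$, and let $T$ be a layer of
$S$ that contains an essential edge. For example $T$ can be any layer of $F$,
since an edge that crosses the axis of a hyperbolic element of $H$ is
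essential. The graph dual to $T$ in $\til F$ is a trivalent tree, on which
$\pi_1(S)$ acts freely. Let $\til C(T)$ be the union of the edges of this tree
that are dual to essential edges. The \emph{core} of $T$ is the graph
$C(T)=\til C(T)/H$.

\begin{lemma}\label{lem:core}
With this notation:
\begin{enumerate}
\item An edge of $T$ that lies between two essential edges of $T$ is
essential.
\item $C(T)$ is connected, has fundamental group $H$, and has all vertices of
valence $2$ or $3$.
\item Suppose that every element of $\pi_1(S)$ that carries some essential
edge of $T$ to an essential edge belongs to $H$. Then $C(T)$ embeds in the
dual graph of $T$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each of the two outer edges has a point of $L$ on its far side, and
the middle edge separates these points. It follows that $\til C(T)$ is a tree.

Suppose a triangle of $T$ has an essential side $a$. Then $L$ meets the open
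arc cut off by $a$ that contains the opposite vertex. A parabolic fixed point
is never an isolated point of $L$, so $L$ also meets the open arc behind one
of the other two sides, and that side is essential. This gives (2).

In (3), the hypothesis says that the map from $C(T)$ to the dual graph is
injective on edges. If two vertices had the same image, that image would have
valence at least $4$.
\end{proof}

\begin{corollary}\label{cor:embed}
If a layer $T$ of $F$ contains a deep edge, then $C(T)$ embeds in the dual
graph of $T$ in $F$.
\end{corollary}

\begin{proof}
Every essential edge of $T$ is within distance $1$ of the deep one, and so is
at distance at least $\kappa$ from both $\lambda^+$ and $\lambda^-$. Apply
Lemmas~\ref{lem:fiber} and~\ref{lem:core}(3).
\end{proof}

\subsection{Translates of deep edges}
We can now extend Lemma~\ref{lem:fiber} from $\pi_1(F)$ to $\pi_1(M)$. The
idea is that a single leaf, issuing from an endpoint of a deep edge, runs over
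the whole core before it leaves.

\begin{proof}[Proof of Theorem~\ref{th:deep}]
The element $g^{-1}$ is a lift of some power $f^n$, and $g^{-1}Hg$ is the
fundamental group of $W'=f^n(W)$. Since $g$ preserves both foliations, $e$ is
deep for both $W$ and $W'$. Choose a layer $T$ of $F$ containing $e$. By
Corollary~\ref{cor:embed}, its cores $C$ and $C'$ with respect to $W$ and $W'$
are subgraphs of the dual graph of $T$ in $F$.

Let $v$ be the leaf that contains a vertical side of $R_e$. It issues from an
endpoint of $e$, and by Lemma~\ref{lem:rectangle} it is essential for both $W$
and $W'$. List the edges of $T$ that it crosses, in order, as
$e_1,e_2,\dots$. For $i<j$, the edge $e_i$ lies between $e$ and $e_j$. So by
Lemma~\ref{lem:core}(1), the $e_i$ that are essential for $W$ form an initial
segment of the list, and so do those that are essential for $W'$. One of these
segments contains the other. By symmetry we may assume that every $e_i$
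essential for $W$ is also essential for $W'$.

Now let $a$ be any edge of $T$ that is essential for $W$. Then
\[
d_W(a,v)\ge d_W(e,\lambda^+)-1\ge2,
\]
so by \eqref{eq:disjoint} some $H$-translate of $a$ is one of the $e_i$. This
translate is essential for $W$, hence for $W'$. We conclude that
$C\subset C'$.

The finite connected graphs $C$ and $C'$ have the same Euler characteristic,
and $C'$ has no vertex of valence $1$. Therefore $C=C'$. It follows that $H$
and $g^{-1}Hg$ are conjugate in $\pi_1(F)$, so $f^n$ preserves $W$ up to
isotopy. As $f$ is pseudo-Anosov, $n=0$. Thus $g\in\pi_1(F)$, and
Lemma~\ref{lem:fiber} gives $g\in H$.
\end{proof}

\section{Levels and bounded projections}\label{sec:levels}

Write $d=d_W(\lambda^-,\lambda^+)$, and call $d_W(e,\lambda^-)$ the
\emph{level} of an essential edge $e$. Since
$d\le d_W(e,\lambda^-)+d_W(e,\lambda^+)$, an edge of level $j$ is deep
whenever
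\begin{equation}\label{eq:range}
\kappa<j<d-\kappa.
\end{equation}
If $d\ge\beta$, there are $d-\beta$ integers $j$ in this range.

\subsection{The edges at one level}

\begin{proposition}\label{prop:level}
For each integer $j$ satisfying \eqref{eq:range} there is an $H$-invariant set
$E_j$ of essential edges of level $j$ such that
\begin{enumerate}
\item every nontrivial $h\in H$ is represented by a loop in $M$ that meets the
2-skeleton of $\tau$ only in the images of edges of $E_j$, and
\item $E_j$ contains at least $\alpha$ distinct $H$-orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that the layers of $F$ run from $\lambda^-$ to $\lambda^+$ in
$\A(W)$. Let $\gamma$ be a boundary geodesic of the convex core of $F_W$, or
the closed geodesic of $F_W$ if $W$ is an annulus. Let $m>0$ be its
intersection number with $\lambda^+$. After straightening, a vertical leaf of
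$F_W$ that meets $\gamma$ is essential, and by convexity meets $\gamma$ at
most twice. An essential edge $e$ with $d_W(e,\lambda^+)\ge2$ crosses all of
these leaves in $F_W$, so its width is at least $m/2$. But
$T_{i+|\tau|}=f(T_i)$, so the widths of the edges of $T_i$ tend to $0$ as
$i\to+\infty$. Hence for $i\gg0$ every essential edge of $T_i$ is within
distance $1$ of $\lambda^+$, and has level at least $d-1\ge j$. The same
argument with heights shows that for $i\ll0$ every essential edge of $T_i$ has
level at most $1<j$.

There is therefore a largest $i$ for which $T_i$ has an essential edge of
level less than $j$. Let $E_j$ be the set of essential edges common to $T_i$
and $T_{i+1}$. These have level at most $j$ because they belong to $T_i$, and
level at least $j$ because they belong to $T_{i+1}$.

For (1), consider the axis of $h$ in the tree dual to $T_i$. It lies in the
invariant subtree $\til C(T_i)$, so it passes only through essential edges. No
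triangle of $T_i$ has two sides that are exchanged in passing to $T_{i+1}$.
Hence the axis passes through a bi-infinite sequence of edges of $E_j$, in
which successive terms bound a common triangle or a common exchanged
quadrilateral. In either case they are edges of a common tetrahedron in the
universal cover of $M$. Join their midpoints through the interior of that
tetrahedron, equivariantly under $h$, and project to $M$. This is the required
loop.

In particular $E_j$ is nonempty, which proves (2) for an annulus. In general,
the edges of $E_j$ are deep, so Corollary~\ref{cor:embed} embeds $C(T_i)$ in
the dual graph of $T_i$ in $F$. Thus at most one edge of $C(T_i)$ is
exchanged. If $C(T_i)$ has $s$ vertices of valence $2$, then computing its
Euler characteristic shows that it has $3|\chi(W)|+s$ edges. Finally $s\ge1$,
since otherwise $C(T_i)$ would be the whole dual graph and $H$ would equal
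$\pi_1(F)$. So at least $3|\chi(W)|$ edges of $C(T_i)$ come from $E_j$.
\end{proof}

\subsection{The projection bound}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
We may assume that $d>\beta$. The $d-\beta$ sets $E_j$ are disjoint, and by
Proposition~\ref{prop:level}(2) they contain in all at least $\alpha(d-\beta)$
distinct $H$-orbits of deep edges. By Theorem~\ref{th:deep}, these project to
distinct edges of $\tau$. Since $\tau$ has $|\tau|$ edges,
$\alpha(d-\beta)\le|\tau|$.
\end{proof}

\subsection{Passing to another fiber}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
Suppose that $d-\beta>3|\chi(S)|$. A layer of $S$ maps onto a subcomplex
$\Sigma$ of the 2-skeleton of $\tau$ with at most $3|\chi(S)|$ edges. By
Theorem~\ref{th:deep}, the $d-\beta$ sets $E_j$ project to disjoint sets of
edges of $\tau$, so one of these sets contains no edge of $\Sigma$. By
Proposition~\ref{prop:level}(1), every element of $H$ is then represented by a
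loop disjoint from $\Sigma$. Thus the cohomology class dual to $S$ vanishes on
$H$. The kernel of this class is $\pi_1(S)$, so $H<\pi_1(S)$.

Since $|\chi(S)|\ge1$, we have $d\ge\beta+4=2\kappa+5$. So we can choose an
edge $e\in E_{\kappa+2}$, and it is at distance at least $\kappa+2$ from both
foliations. Let $T$ be a layer of $S$ that contains $e$. This layer is
$H$-invariant, so all its essential edges are within distance $1$ of $e$, and
hence are deep. By Theorem~\ref{th:deep} and Lemma~\ref{lem:core}(3), the core
$C(T)$ embeds in $S$.

A regular neighborhood of $C(T)$ is a subsurface $Y\subset S$ with
$\pi_1(Y)=H$. The flow identifies the covers of $F$ and $S$ associated to $H$.
In this surface the lifts of $W$ and $Y$ are both compact cores, and so they
are isotopic.
\end{proof}

\end{document}
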